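# When weighted congruence rewriting terminates: an exact criterion for divisible l-monoids

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

An *algebra* is a bounded lattice $L$ with a commutative monoid product whose unit is the top element $1$, and an operation $\to$ satisfying $ab\le c\iff b\le a\to c$. This includes all the integral $l$-monoids of Bonchi, König and Küpper [BKK]. We do not assume completeness. In the tropical semiring $\mathbb T=([0,\infty],\min,+)$, the lattice order is the reverse of the numerical order.

Fix $m\ge1$ *rules* $(l,r)\in L^n\times L^n$, and write $l\to x=\bigwedge_i(l_i\to x_i)$. A *rewriting step* replaces $x$ by $x\vee r(l\to x)$, provided this changes $x$. A *round* applies all rules at once:
$$F(x)=x\vee\bigvee_{(l,r)}r(l\to x).$$
A vector is *closed* if $F(x)=x$. By monotonicity, a closed vector reached from $v$ by steps or rounds is the least closed vector above $v$. This is the *normal form* ${\Downarrow}v$.

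Given a finite relation $R$ on $L^n$, take the rules $(u,u\vee u')$ and $(u',u\vee u')$ for $(u,u')\in R$. It is shown in [BKK] that, **if rewriting terminates**, $(v,w)$ lies in the congruence closure $c(R)$ exactly when ${\Downarrow}v={\Downarrow}w$. This test and its one-sided version drive their equivalence and inclusion algorithms HKC and HKP.

### Previously known results

Beyond the obvious case of the ascending chain condition, [BKK] proves termination in two cases:

- $\mathbb T$ and its isomorphic copy $([0,1],\max,\cdot)$;
- distributive lattices with product $\wedge$, under a finiteness condition on certain intervals in an enveloping Boolean algebra.

Neither theorem states a bound or a converse. The paper also solves the threshold problem over the tropical natural numbers.

The strongest related results I know are the following. I cite from memory and could not search the literature.

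- **Heyting algebras.** Ruitenburg [Ru] gives finite convergence of monotone intuitionistic formulas. Ghilardi, Gouveia and Santocanale [GGS] give iteration bounds and fixed-point elimination. I therefore do not count bare termination over Heyting algebras as new.
- **Tropical weights.** Closed vectors are solutions of max-atom systems, to which mean-payoff game algorithms apply [BNR, AGK]. Bezem and Coquand [BC] solve a related word problem.
- **Other chains.** Vychodil [Vy] decides entailment of such rules for rational Łukasiewicz and product weights. Baldan, Eggert, König and Padoan [BEKP] develop strategy iteration over complete MV-chains.

These results assume an idempotent product or a total order. The theorems below need neither.

### New results

Call an algebra

- *divisible* if $a(a\to b)=a\wedge b$, or equivalently, if every $b\le a$ is a multiple of $a$;
- *stable* if, for all $a,b$, the increasing sequence $a^t\to b$ is eventually constant, in which case $\sigma(a,b)$ denotes its final value;
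- *$k$-potent* if $a^{k+1}=a^k$ for all $a$, where $k\ge1$.

Both families treated in [BKK] are divisible and stable.

**Theorem 1 (exact criterion).** For a divisible algebra, the following are equivalent.

1. Every rewriting sequence is finite, in every dimension and for every finite set of rules.
2. This holds in dimension one for each single rule $(a,1)$.
3. The algebra is stable.

These conditions hold for every complete divisible chain, hence for every continuous t-norm. They also hold for every $k$-potent divisible algebra. They pass to finite products, subalgebras and quotients.

Let $h\le 2mn$ be the number of distinct entries of the rules other than $0$ and $1$.

**Theorem 2 (optimal bounds).** Over a $k$-potent divisible algebra, the normal form is reached within $n+hn(k+1)$ rounds, hence with $O(km^2n^3)$ operations. For $k=1$, it is reached within $n(h+1)$ rounds. The first round bound is optimal up to an absolute constant factor, and the second is exact.

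No finiteness is assumed here. Even for $k=1$, one element can generate an infinite algebra.

**Theorem 3 (one formula for all weights).** For each $m,n$, an explicit straight-line program with $O(m^2n^34^{mn})$ operations $\vee,\wedge,\cdot,\to,\sigma$ computes ${\Downarrow}v$ from $v$ and the rules, in every stable divisible algebra.

By contrast, the length of rewriting over $\mathbb T$ is unbounded already for $m=n=1$, although $\sigma$ there is just a case distinction. The point of Theorem 3 is uniformity. I do not claim to improve on game algorithms for $\mathbb T$ alone.

**Theorem 4 (automata).** Let $L$ be divisible, with computable operations and decidable equality.

1. If $L$ is stable, then for every weighted automaton and every $\theta\in L$, the language of words of weight $\ge\theta$ is effectively regular. In particular, the threshold problem is decidable.
2. HKC and HKP terminate on all inputs if and only if language equivalence over $L$ is decidable.

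**Theorem 5 (divisibility cannot be dropped).** There is a complete $3$-potent, hence stable, algebra over which rewriting diverges in dimension one. It has a subalgebra with computable operations and decidable equality in which membership in $c(R)$ is undecidable for a fixed one-pair relation $R$.

## 2. Preliminaries

Products distribute over existing joins. We also use $ab\to c=a\to(b\to c)$ and $(a\vee b)\to c=(a\to c)\wedge(b\to c)$. Since $s(l\to x)\le l\to sx$, we have
$$sF(x)\le F(sx).\tag{1}$$

The tests of [BKK] remain correct without completeness. When normal forms exist, the relation $v\le{\Downarrow}w$ is transitive and contains $\le$ and each pair $(r,l)$. It is closed under joins and, by (1), under scalars. Conversely, each step goes from $x\vee\lambda l$ to $x\vee\lambda r$, where $\lambda=l\to x$. So this relation is exactly the precongruence generated by the pairs $(r,l)$. For the two-sided rules of $R$, its symmetric part is a congruence containing $R$, and steps stay within $c(R)$-classes. Thus the symmetric part is $c(R)$.

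**Lemma 6.** If rounds converge for all rule sets and all starting vectors, then every rewriting sequence is finite.

*Proof.* Given an infinite sequence, delete a prefix so that every rule still used is used infinitely often. Let $F$ be the round operator of these rules, let $v$ be the new first vector, and suppose $F^t(v)$ is closed. The sequence stays below $F^t(v)$. After $t$ consecutive blocks, each using all these rules, it is also above $F^t(v)$. None of the rules then applies, a contradiction. ∎

A *lattice polynomial* is built from variables and constants using $\vee$ and $\wedge$.

**Lemma 7.** Let $L$ be divisible. If $G:L^n\to L^n$ is given by lattice polynomials and $x\le G(x)$ for all $x$, then $G^{n+1}=G^n$.

*Proof.* The lattice is distributive, because
$$a\wedge(b\vee c)=(b\vee c)((b\vee c)\to a)\le b(b\to a)\vee c(c\to a)=(a\wedge b)\vee(a\wedge c).$$
Hence lattice homomorphisms to $\{0,1\}$ separate points. Each sends an orbit of $G$ to an increasing orbit of a map on $\{0,1\}^n$. Such an orbit is constant from time $n$. ∎

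Say that $d$ *fixes* $c$ if $dc=c$. Every element fixes $0$.

**Lemma 8.** Let $x\le y$ be vectors, and suppose $d=y\to x$ fixes $c$. Then $c\to x_i=c\to y_i$ for every $i$, and $c(l\to x)=c(l\to y)$ for every vector $l$.

*Proof.* We have $c(c\to y_i)=dc(c\to y_i)\le dy_i\le x_i$, and $c(l\to y)=cd(l\to y)\le c(l\to x)$. Monotonicity gives the reverse inequalities. ∎

## 3. Prime quotients

A *filter* is an upward closed set containing $1$ and closed under products. We use the standard fact that a filter $\mathcal F$ defines a congruence for all the algebra operations:
$$x\equiv y\iff x\to y\in\mathcal F\text{ and }y\to x\in\mathcal F.$$
The class of $1$ is $\mathcal F$. Divisibility, stability and $k$-potency pass to quotients, and quotient maps preserve $\sigma$. We keep the same names for elements in a quotient.

Write $\langle a\rangle=\{x:a^t\le x\text{ for some }t\}$. Call a nontrivial algebra *prime* if $a\vee b=1$ implies $a=1$ or $b=1$. Its *core* is the filter
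$$W=\bigcap_{a\ne1}\langle a\rangle.$$

**Lemma 9.** Let $e_0\le e_1\le\cdots$ all differ from $1$. There is a prime quotient in which they still differ from $1$, and in which every $\langle a\rangle$ with $a\ne1$ contains some $e_t$.

*Proof.* By Zorn's lemma, take a filter maximal among those containing no $e_t$, and pass to the quotient. Maximality gives the assertion about $\langle a\rangle$. If $a,b\ne1$ there, then $a^s,b^s\le e_t$ for some $s,t$. Thus $(a\vee b)^{2s}\le e_t\ne1$, so $a\vee b\neq 1$. ∎

The next lemma adapts the Blok–Ferreirim analysis of subdirectly irreducible hoops [BF]; see also [JM]. Stability allows a short direct proof.

**Lemma 10.** Let $L$ be prime, divisible and stable.

- **(a)** Every $x\notin W$ is fixed by some $u\ne1$. Consequently, $wx=x$ and $x\le w$ for all $w\in W$.
- **(b)** If $x\equiv y\pmod W$ and $x\notin W$, then $x=y$.
- **(c)** $W$ is a chain. If $a,x,y\in W$ and $ax=ay$ is not a least element of $W$, then $x=y$.
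- **(d)** If $L$ is $k$-potent, then $|W|\le k+1$.
- **(e)** If $l,x$ are vectors and $\lambda=l\to x\in W\setminus\{1\}$, then some $i$ satisfies $\lambda=l_i\to x_i$, $l_i\in W$ and $x_i=l_i\lambda$.

*Proof.* (a) Choose $a\ne1$ with $x\notin\langle a\rangle$, and put $y=\sigma(a,x)$. Then $x\le y\ne1$ and $a\to y=y$. By primeness, $u=a\vee y\ne1$. Since $u\to y=y$, divisibility gives $uy=u\wedge y=y$. As $x$ is a multiple of $y$, also $ux=x$. Every $w\in W$ lies above a power of $u$, so $wx=x$.

(b) Also $y\notin W$. By (a), $x=x(x\to y)\le y$, and symmetrically $y\le x$.

(c) First observe:
$$\text{if }z\in W,\ u\ne1\text{ and }uz=z,\text{ then }z\text{ is least in }W.\tag{2}$$
Indeed, $z$ lies below every power of $u$.

For $x,y\in W$, put $z=x\vee y$ and $u=(z\to x)\vee(z\to y)$. Then $uz=z$. If $u=1$, primeness makes $x,y$ comparable. Otherwise (2) gives $x=y=z$.

For cancellation, assume $x\le y$ and write $x=uy$. Then $u$ fixes $ay$, so $u=1$ by (2).

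(d) Suppose $x_0<\dots<x_{k+1}$ in $W$. Write $x_i=u_ix_{i+1}$, so that $u_i\in W\setminus\{1\}$, and let $u$ be the largest $u_i$. Then $x_1\le u^k$. But $u^k$ is least in $W$ by (2), contradicting $x_0<x_1$.

(e) All $l_i\to x_i$ lie in the chain $W$, so one of them equals $\lambda$. For this $i$, if $l_i\notin W$, then $l_i=l_i\lambda\le x_i$, forcing $\lambda=1$. So $l_i\in W$, and $x_i\ge l_i\lambda$ is in $W$ too. Since $\lambda\ne1$, we have $x_i<l_i$. Divisibility gives $x_i=l_i\lambda$. ∎

**Lemma 11.** Let $L$ be divisible and stable. If no member of a sequence $d_0\le d_1\le\cdots$ fixes $c$, then there is a prime quotient in which $c\in W$ and every $d_t\ne1$.

*Proof.* Apply Lemma 9 to $e_t=c\to cd_t$. In the quotient, $e_t\ne1$ implies $d_t\ne1$. If $c\notin W$, then some $u\ne1$ fixes $c$, and $u^s\le e_t$ for some $s,t$. Hence $c=cu^s\le ce_t\le cd_t$, so $e_t=1$, a contradiction. ∎

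The next proof uses repeated cycles, as does the tropical argument in [BKK].

**Lemma 12.** Let $L$ be prime, divisible and stable, and suppose $F(v)\equiv v\pmod W$. Then the rounds from $v$ converge. If $L$ is $k$-potent, $nk$ rounds suffice.

*Proof.* All $x^{(t)}=F^t(v)$ are congruent to $v$. By Lemma 10(b), coordinates outside $W$ never change. The others increase within $W$, so Lemma 10(d) gives the bound $nk$.

In general, suppose there are infinitely many *events*, meaning pairs $(j,t)$ with $x^{(t)}_j>x^{(t-1)}_j$. The *value* $x^{(t)}_j$ of an event is a non-least element of $W$. Since $W$ is a chain lying above all other elements, this value equals $r_j\lambda$ for some rule $(l,r)$, where $\lambda=l\to x^{(t-1)}$. Both factors lie in $W$.

We arrange the events in a forest. If $\lambda=1$, the event is a root. Otherwise, Lemma 10(e) gives an $i$ with $x_i^{(t-1)}=l_i\lambda$. If this equals $v_i$, the event is again a root. If not, its parent is the earlier event that gave coordinate $i$ this value. Label that edge by the rule and the pair $(i,j)$.

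Different events on one coordinate have different values. Root values have the form $r_j$ or $r_j(l_i\to v_i)$, so there are finitely many roots. A child's coordinate and value are determined by its parent and its label, so the forest is finitely branching. By König's lemma, it has an infinite branch.

Any $n+1$ consecutive events on this branch include two on the same coordinate. Hence there are infinitely many disjoint segments with one common label sequence, all starting and ending on one coordinate. Let $y_s,z_s$ be the first and last values of the $s$-th segment. Then
$$y_1<z_1<y_2<z_2<\cdots.$$
Write $y_1=uz_1$ with $u\in W\setminus\{1\}$. Fix $s$ and write $y_1=qy_s$ with $q\in W$.

Corresponding edges of segments $1$ and $s$ lead from $l_i\lambda$ to $r_j\lambda$, and from $l_i\lambda'$ to $r_j\lambda'$. If $l_i\lambda=ql_i\lambda'$, cancellation gives $\lambda=q\lambda'$, and thus $r_j\lambda=qr_j\lambda'$. Induction along the segments gives $z_1=qz_s$.

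Therefore $qy_s=y_1=quz_s$. Cancelling again gives $y_s=uz_s\le uy_{s+1}$. This holds for every $s$, so $y_1$ lies below every power of $u$. Then $y_1$ is least in $W$, a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

In Theorem 1, (1) trivially implies (2). The rule $(a,1)$ rewrites $b$ to $a\to b$, so (2) implies (3).

**Stability implies termination.** By Lemma 6, it suffices to show that rounds converge. We induct on $h$, simultaneously for all stable divisible algebras. In the $k$-potent case, we also prove the bound $B(h)=n+hn(k+1)$.

Put $x^{(t)}=F^t(v)$ and $d_t=x^{(t+1)}\to x^{(t)}$. Then $d_t=1$ exactly when $x^{(t)}$ is closed. By (1),
$$d_tx^{(t+2)}\le F(d_tx^{(t+1)})\le x^{(t+1)},$$
so $d_t\le d_{t+1}$.

Let $c\notin\{0,1\}$ be an entry of a rule. In $L/\langle c\rangle$, the rules have at most $h-1$ distinct entries other than $0,1$. By induction, $d_{t_0}\in\langle c\rangle$ for some $t_0$. In the $k$-potent case we can take $t_0=B(h-1)$.

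We claim that some $d_t$ fixes $c$. Otherwise, Lemma 11 gives a prime quotient with $c\in W$ and all $d_t\ne1$. There $d_{t_0}\in W$, so Lemma 12 applies to $x^{(t_0)}$ and makes some $d_t$ equal to $1$, a contradiction. In the $k$-potent case, apply the same argument to the constant sequence with value $d_{t_0+nk}$. It shows that this element fixes $c$.

Thus some $d_t$, and every later one, fixes all entries other than $1$. If $h=0$, this holds with $t=0$ and needs no induction hypothesis. By Lemma 8, the following subterms of $F$ are constant along the orbit from time $t$ on:
$$l_i\to x_i\quad(l_i\ne1),\qquad r_j(l\to x)\quad(r_j\ne1).$$
Replace them by their constant values. What remains is a lattice polynomial map, so $x^{(t+n)}$ is closed by Lemma 7.

This proves convergence, with $B(0)=n$ and $B(h)=B(h-1)+nk+n$. If $k=1$, then $d_{t_0}\in\langle c\rangle$ means $c\le d_{t_0}$, so $d_{t_0}$ already fixes $c$. The term $nk$ disappears, giving $n(h+1)$. Each round costs $O(mn)$ operations.

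**The listed classes.** Potency implies stability, and both stability and divisibility pass to finite products, subalgebras and quotients.

Now let $L$ be a complete divisible chain, and suppose $y_t=a^t\to b$ never stabilises. Since $y_{t+1}=a\to y_t$, the sequence is strictly increasing and never equals $1$. Thus $y_t<a$ and $ay_{t+1}=y_t$. It follows that $a$ fixes $y=\bigvee_ty_t$. But $y_1$ is a multiple of $y$, so $y_1=ay_1=y_0$, a contradiction.

Continuous t-norms are divisible by the intermediate value theorem. This completes Theorem 1. ∎

Stability is not automatic. The complete divisible algebra $\mathbb T^{\mathbb N}$ violates it at the numerical sequences $a=(1,1,\dots)$ and $b=(1,2,3,\dots)$.

**Optimality.** For $g\ge1$, take the chain
$$0=c_1^k<\dots<c_1<c_2^k<\dots<c_2<\dots<c_g^k<\dots<c_g<1.$$
Within a block, multiply by adding exponents and capping at $k$. Across blocks, take the minimum. This algebra is divisible and $k$-potent.

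Put $b_s=c_{s+1}^k$ for $s<g$, and $b_g=1$. If $x$ is in block $s$, then $b_s(c_s\to x)$ is the successor of $x$. For $s'\ne s$, we have $b_{s'}(c_{s'}\to x)\le x$.

With unit vectors $\varepsilon_i$, use the rules
$$(\varepsilon_i,\varepsilon_{i+1})\quad(i<n),\qquad(c_s\varepsilon_n,b_s\varepsilon_1)\quad(s\le g).$$
The same operator $F$ arises in [BKK] from the relation consisting of the pairs $(l,l\vee r)$. Starting at the zero vector, each round raises exactly one coordinate to its successor, in cyclic order. So $nkg$ rounds are needed.

Here $h\le2g-1$, which gives optimality up to a constant factor. For $k=1$ we have $h=g-1$, so exactly $n(h+1)$ rounds are needed. This completes Theorem 2. ∎

## 5. Proof of Theorem 3

The construction borrows the idea of enumerating positional strategies in games. Put $\mu={\Downarrow}v$, which exists by Theorem 1.

For a vector $u$, let $d=F(u)\to u$ and define $u^*_i=\sigma(d,u_i)$. Then $u^*\ge u$, with equality if $u$ is closed. Moreover, $u^*$ is always closed. Indeed, modulo $\langle d\rangle$ we have $F(u^*)\equiv F(u)\equiv u$. Hence $d^tF(u^*)\le u$ for some $t$, so $F(u^*)\le u^*$.

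A *pattern* $P$ selects some of the $mn$ subterms $l_i\to x_i$ and some of the $mn$ products $r_j(l\to x)$. There are $4^{mn}$ patterns. Obtain $F_{P,y}(x)$ from $F(x)$ by *freezing* the selected subterms, that is, evaluating them at $y$ instead of $x$. Define
$$\Phi(y)=y\wedge\bigwedge_P\bigl(F_{P,y}^{\,2n}(v)\bigr)^*,\qquad y^{(s)}=\Phi^s(1,\dots,1).$$
Each starred vector is closed and above $v$. So the $y^{(s)}$ decrease and stay above $\mu$.

We will prove $y^{(2h+1)}=\mu$. The required program is then
$$\boxed{{\Downarrow}v=\Phi^{4mn+1}(1,\dots,1),}$$
which has the stated size.

For $y\ge\mu$, call a pattern *exact* if $G=F_{P,y}$ satisfies $G(\mu)=\mu$. In that case $F^t(v)\le G^t(v)\le\mu$ for all $t$, so the orbit of $G$ ends at $\mu$. If it does so within $2n$ steps, then $\Phi(y)=\mu$.

**Claim A.** If $y\ge\mu$ and $y\to\mu$ fixes all rule entries other than $1$, then $\Phi(y)=\mu$.

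Freeze the subterms whose coefficient $l_i$ or $r_j$ differs from $1$. This pattern is exact by Lemma 8, and $G^n(v)=\mu$ by Lemma 7.

**Claim B.** If $L$ is prime, $y\ge\mu$ and $y\equiv\mu\pmod W$, then $\Phi(y)=\mu$.

Call a rule *active* if $\lambda=l\to\mu$ lies in $W\setminus\{1\}$. For each active rule, choose $i$ as in Lemma 10(e). Leave unfrozen its subterm $l_i\to x_i$ and its products with $r_j\in W$. Freeze everything else.

A frozen product has the same value at $y$ as at $\mu$: either $\lambda=1$, or its value lies outside $W$ and Lemma 10(b) applies. The new multiplier $\lambda(x)$ of an active rule depends only on $x_i$, and $\lambda(\mu)=\lambda$. So the pattern is exact.

Put $z^{(t)}=G^t(v)$. Modulo $W$, every unfrozen coefficient equals $1$. Lemma 7 therefore gives $z^{(t)}\equiv\mu$ for $t\ge n$.

Fix $t\ge n$, and suppose $J=\{j:z^{(t)}_j\ne\mu_j\}$ is nonempty. For $j\in J$, Lemma 10(b) shows that $z^{(t)}_j<\mu_j$ both lie in $W$. Choose the least $s\ge t$ for which some $j\in J$ has $z^{(s+1)}_j=\mu_j$. By Lemma 10(a,c), one of the products in $G(z^{(s)})_j$ equals $\mu_j$.

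If that product is frozen, then already $z^{(t+1)}_j=\mu_j$. Otherwise,
$$\mu_j=r_j\lambda(z^{(s)})\le r_j\lambda\le\mu_j.$$
Cancellation gives $\lambda(z^{(s)})=\lambda$, so $z_i^{(s)}\ge l_i\lambda=\mu_i$. By minimality of $s$, we have $i\notin J$. Hence $\lambda(z^{(t)})=\lambda$, and again $z^{(t+1)}_j=\mu_j$.

So from time $n$ on, each step finishes another coordinate until none is left. Thus $z^{(2n)}=\mu$, proving Claim B.

**Induction on $h$.** Both $\mu$ and the program commute with quotient maps. For $h=0$, Claim A gives $y^{(1)}=\mu$.

For $h>0$, let $c\notin\{0,1\}$ be an entry. By induction, $y^{(2h-1)}\equiv\mu\pmod{\langle c\rangle}$. Suppose $d=y^{(2h)}\to\mu$ does not fix $c$. Lemma 11 gives a prime quotient with $c\in W$ and $d\ne1$. In that quotient, Claim B gives $y^{(2h)}=\mu$, a contradiction.

Thus $d$ fixes all entries other than $1$, and Claim A gives $y^{(2h+1)}=\mu$. ∎

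## 6. Proof of Theorem 4

**Part 1.** Define $x\approx y$ to mean that, for all $s,z\in L$,
$$\theta\le z\vee sx\iff\theta\le z\vee sy.$$
This is a congruence for join and product, and it preserves the property of being $\ge\theta$.

By stability, we can compute an $N$ such that $a^N\to\theta=a^{N+1}\to\theta$ for every transition weight $a$. These sequences are then constant from $N$ on. We claim that
$$a^{N+1}\approx a^{N+2}.\tag{3}$$

One implication is immediate. For the other, suppose $\theta\le z\vee sa^{N+1}$ but $\theta\not\le b$, where $b=z\vee sa^{N+2}$. Lemma 9, applied to a constant sequence, gives a prime quotient in which $e=\theta\to b$ lies in $W\setminus\{1\}$.

In this quotient we still have $\theta\not\le b$, so $a\ne1$. Also $\theta\in W$, since otherwise $\theta=e\theta\le b$. Hence $b\ge e\theta$ lies in $W$ as well.

Choose $p\ge N$ with $a^p\le\theta\wedge b$. Then $a^N\to\theta=a^p\to\theta=1$, so $a^N\le\theta$. Consequently $\theta\le z\vee a\theta$. Iterating gives $\theta\le z\vee a^p\theta\le b$, a contradiction. This proves (3).

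Let $v$ be the initial vector and $a_1,\dots,a_g$ the transition weights. Build a finite deterministic automaton whose states are vectors of sets of formal monomials
$$v_i\,a_1^{p_1}\cdots a_g^{p_g},\qquad p_1,\dots,p_g\le N+1.$$
Each set stands for the join of its members. Start at $v$. On reading a letter, multiply formally by its transition matrix and cap the exponents at $N+1$. Accept a state if the output of its evaluated vector is $\ge\theta$.

By (3), the evaluated vector is always entrywise $\approx$-equivalent to the true vector. So this automaton accepts exactly the words of weight $\ge\theta$. The threshold problem is its universality problem.

**Part 2.** HKC is correct whenever it terminates [BKK], which gives one direction.

Conversely, suppose equivalence is decidable. If some $a$ had pairwise distinct powers, then $\{0\}\cup\{a^t:t\ge0\}$ would be a computable copy of $(\mathbb N\cup\{\infty\},\min,+)$. Equivalence of weighted automata over that semiring is undecidable by Krob's theorem [Kr]. So the powers of every element stabilise, and $L$ is stable.

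By Theorem 1, every congruence and precongruence test terminates. Moreover, the weights of an input generate only finitely many elements under joins and products. So only finitely many pairs of vectors are reachable. HKC and HKP expand each pair at most once, and hence terminate. ∎

## 7. Proof of Theorem 5

Let $I=\mathbb N\times\mathbb Z\times\{0,1\}$. Define a computable permutation $f$ of $I$ by
$$(e,t,0)\mapsto(e,t+1,0),\qquad(e,t+1,1)\mapsto(e,t,1),$$
except that these two images are exchanged when Turing machine $e$ halts at exactly step $t\ge0$. All orbits are infinite. The points $(e,0,0)$ and $(e,0,1)$ share an orbit exactly when machine $e$ halts.

Form the commutative monoid with zero
$$M=\{1,0,\alpha,\beta\}\cup\{p_i,q_i:i\in I\},\qquad \alpha p_i=q_i,\quad\beta p_i=q_{f(i)},$$
in which all other products of two nonunits are $0$. It is associative because every product of three nonunits is $0$.

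Let $L$ consist of the nonempty ideals of $M$, ordered by inclusion and multiplied elementwise. This is a complete algebra, with $A\to B=\{x:xA\subseteq B\}$. Every proper ideal has cube $\{0\}$, so $L$ is $3$-potent.

Consider the ideals whose sets of $p$-indices and of $q$-indices are each finite or cofinite. They form a subalgebra containing all principal ideals. Its operations and equality are computable: they require only Boolean operations, inclusion tests, and images under $f^{\pm1}$ of finite or cofinite sets.

Take $R=\{(\alpha M,\beta M)\}$, and write $Q_S=\{0\}\cup\{q_i:i\in S\}$. The two rules send $Q_S$ to $Q_{S\cup f(S)}$ and $Q_{S\cup f^{-1}(S)}$. So rewriting from $Q_{\{i\}}$ never reaches a closed vector.

Multiplying the pair in $R$ by $p_iM$ shows that $Q_{\{i\}}$ and $Q_{\{f(i)\}}$ are congruent. Conversely, for an orbit $O$, the kernel of $A\mapsto(A\to Q_O)$ is a congruence for joins and scalars that contains $R$. It separates $Q_{\{i\}}$ from $Q_{\{j\}}$ whenever $i\in O$ and $j\notin O$.

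Thus, both in $L$ and in the subalgebra, $(Q_{\{i\}},Q_{\{j\}})\in c(R)$ exactly when $i$ and $j$ share an orbit. This is undecidable. ∎
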